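\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{\bf Sharp conditions for the analyticity of the\\ Dirichlet-Neumann operator}
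\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We consider the Dirichlet-Neumann operator of a $d$-dimensional periodic surface
$y=\eta(x)$ in infinite depth, acting on functions holomorphic in a complex strip.
We prove that it depends analytically on $\eta$, with tame estimates, as long as
$|\IM\nabla\eta|<1$ in the strip. For $d\geq2$ the constant $1$ is optimal.
For $d=1$ we find exactly the real surfaces at which the operator is analytic, and
show that for real surfaces the best constant valid in all strips is $1+\sqrt2$.
We also prove that in Sobolev spaces the Taylor series of the operator along any real
profile $\eta$ has radius of convergence exactly $1/\|\nabla\eta\|_{L^\infty}$.
\\[1mm]
{\it MSC 2020:} 76B15, 35J25, 35A20, 30B40.

\tableofcontents

\section{Introduction and main results}

In the Zakharov-Craig-Sulem form of the water waves equations \cite{CS}, the motion of
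the fluid below the free surface $y=\eta(x)$ enters only through the Dirichlet-Neumann
operator $G(\eta)$. Perturbative arguments, such as the bifurcation and stability analysis
of Stokes waves, need $G(\eta)$ to be an analytic function of $\eta$.

Berti, Maspero and Ventura \cite{BMV} proved this in spaces of periodic functions
which are holomorphic in a strip, with $\eta$ and the Dirichlet datum in the same space,
provided $\eta$ is small. It is natural to ask whether smallness can be dropped.
We show that it cannot simply be dropped, and we find what replaces it.
Theorem \ref{thm:DN} gives an explicit condition in every dimension, whose constant is optimal for
$d\geq2$ by Theorem \ref{thm:opt}. For $d=1$, Theorem \ref{thm:1d} gives a
condition which is necessary and sufficient.

\smallskip

We write $\bT^d:=(\bR/2\pi\bZ)^d$, $\nabla:=\nabla_x$, $D:=-\im\nabla$. A dot denotes the
bilinear product of complex vectors. Function spaces are complex, and a function is
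called real if it is real on $\bT^d$. An analytic map on a convex open set is determined
by its values on the real functions in that set, if there are any. We therefore keep the
symbol $G$ for the analytic extensions to complex $\eta$.

\subsection{Dirichlet-Neumann operator}

For a real $\eta\in C^1(\bT^d)$ let $\cD_\eta:=\{(x,y)\in\bT^d\times\bR: y<\eta(x)\}$.
Given $\psi\in H^{1/2}(\bT^d)$, let $\Phi$ be the harmonic function in $\cD_\eta$ with
$\Phi(x,\eta(x))=\psi(x)$ and $\nabla_{x,y}\Phi\in L^2(\cD_\eta)$. Its gradient decays
exponentially as $y\to-\infty$. Then
\[
G(\eta)\psi:=(\pa_y\Phi-\nabla\eta\cdot\nabla\Phi)|_{y=\eta(x)}\in H^{-1/2}(\bT^d).
\]
For $\sigma\geq0$ and $s\in\bR$, let $H^{\sigma,s}$ be the space of
$u=\sum_{k\in\bZ^d}u_ke^{\im k\cdot x}$ such that
\[
\|u\|_{\sigma,s}^2:=\sum_{k\in\bZ^d}e^{2\sigma(|k_1|+\dots+|k_d|)}\langle k\rangle^{2s}|u_k|^2<\infty,
\qquad \langle k\rangle:=\max(1,|k|).
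\]
We set $H^s:=H^{0,s}$ and $\|\cdot\|_s:=\|\cdot\|_{0,s}$. If $\sigma>0$, the elements of
$H^{\sigma,s}$ are holomorphic in
$\Sigma_\sigma:=\{z\in(\bC/2\pi\bZ)^d:\max_j|\IM z_j|<\sigma\}$. We put $\Sigma_0:=\bT^d$.

Analytic dependence on $\eta$ in spaces of finite regularity goes back to
Coifman-Meyer \cite{CM} and Craig-Schanz-Sulem \cite{CSS}. It holds near large real surfaces
too, see Nicholls-Reitich \cite{NR} and Lannes \cite{La2}. For real $\eta\in H^s$,
$s>\frac d2+1$, Alazard-Burq-Zuily \cite{ABZ1} proved that $G(\eta)$ maps $H^s$ to
$H^{s-1}$. For small deformations of a sphere, Baldi-Julin-La Manna \cite{BJL} recently
obtained analyticity and tame estimates for the same real exponents, in a ball whose
radius does not depend on $s$.

For $\sigma>0$, the results known to us that keep the width $\sigma$ unchanged require $\eta$ to be small.
Theorem 1.2 of \cite{BMV} gives the analyticity of
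$\eta\mapsto G(\eta)\in\cL(H^{\sigma,s},H^{\sigma,s-1})$, and a tame estimate, when
\begin{equation}\label{old}
s+\tfrac12,\ n\in\mathbb N,\qquad s-\tfrac32\geq n>\tfrac{d+1}2,\qquad
\|\eta\|_{\sigma,n+\frac32}<\e_0(s),
\end{equation}
with an unspecified $\e_0(s)$. A finite depth version is in \cite[Appendix A]{HLZZ}.
Estimates for small $\eta$ in finite depth, with the weight $e^{\sigma|k|}$, were proved
earlier in \cite{ABZ2}.

We replace \eqref{old} by a condition on the quantity
\[
\kappa_\sigma(\eta):=\sup_{z\in\Sigma_\sigma}|\IM\nabla\eta(z)| .
\]

\begin{teo}\label{thm:DN}
{\bf (Analyticity)} Let $d\geq1$, $\sigma\geq0$ and let $s\geq s_0>\frac d2+1$ be real numbers.
For every $r\in[1-s,s]$ the Dirichlet-Neumann operator extends to an analytic map
\[
G:\ \cU^{\sigma,s}:=\{\eta\in H^{\sigma,s}:\kappa_\sigma(\eta)<1\}\ \to\ \cL(H^{\sigma,r},H^{\sigma,r-1}).
\]
If $\kappa_\sigma(\eta)<\kappa<1$ and $\|\eta\|_{\sigma,s_0}<M$, then
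\begin{equation}\label{tame}
\|G(\eta)\psi\|_{\sigma,s-1}\leq C\big(\|\psi\|_{\sigma,s}+\|\eta\|_{\sigma,s}\|\psi\|_{\sigma,s_0}\big),
\end{equation}
where $C$ depends only on $d,s,s_0,\kappa,M$.
\end{teo}

The set $\cU^{\sigma,s}$ is open and convex, and $M$ is arbitrary. Every real $\eta\in H^s$
lies in $\cU^{0,s}$. Every real $\eta$ that is real-analytic, however steep, lies in
$\cU^{\sigma,s}$ for small $\sigma>0$. The simplest profile shows that the constant $1$ is
the best possible.

\begin{teo}\label{thm:opt}
{\bf (Optimality)} Let $d\geq2$, $\sigma>0$ and $\eta=a\cos x_1$ with $a\in\bR$, so that
$\kappa_\sigma(\eta)=|a|\sinh\sigma$. If $\kappa_\sigma(\eta)>1$, there are no
$r,r'\in\bR$ such that $G(\eta)$ maps $H^{\sigma,r}$ into $H^{\sigma,r'}$.
\end{teo}

\subsection{One-dimensional surfaces}\label{sec:intro1d}

Let $d=1$, $\sigma>0$, $s>\frac12$, and let $\eta\in H^{\sigma,s}$ be real. We regard
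$\cD_\eta$ as a subset of the cylinder $\bC/2\pi\bZ$, with coordinate $x+\im y$, and set
\[
\zeta(z)=\zeta_\eta(z):=z+\im\eta(z),\qquad \Sigma^\pm_\sigma:=\{z\in\Sigma_\sigma:\pm\IM z>0\}.
\]
Take $\delta\in(0,\sigma)$ with $\kappa_\delta(\eta)<1$. Then $\RE\zeta'>0$ in
$\Sigma_\delta$, so $\zeta$ is injective there. It maps $\bT$ onto the free surface and
$\Sigma_\delta^-$ into $\cD_\eta$. Glue the strip $W:=\{-\delta<\IM w<\sigma\}$ to
$\cD_\eta$ by identifying $w\in\Sigma^-_\delta$ with $\zeta(w)$. The result is a Riemann surface
\[
\cR_\eta=\cD_\eta\sqcup\bT\sqcup\Sigma_\sigma^+ ,
\]
independent of $\delta$. The projection $\pr:\cR_\eta\to\bC/2\pi\bZ$, equal to the
identity on $\cD_\eta$ and to $\zeta$ on $W$, is holomorphic. Its critical points are
the $w\in\Sigma_\sigma^+$ with $\eta'(w)=\im$.

\begin{defi}\label{def:adm}
A {\it lift} over $K\subset\overline{\Sigma_\sigma^-}$ is a continuous map
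$j:K\to\cR_\eta$ with $\pr\circ j=\zeta$ on $K$ and $j(x)=x$ for $x\in K\cap\bT$. It is {\it regular} if it
omits the critical points of $\pr$. We say that $\eta$ is {\it $\sigma$-admissible} if it has a
regular lift over $\overline{\Sigma_\sigma^-}$.
\end{defi}

In concrete terms, follow the point $\zeta(x-\im t)$ as $t$ grows from $0$ to $\sigma$.
Whenever it leaves the fluid, pull it back to $\Sigma_\sigma^+$ by the local inverse of
$\zeta$ at the exit point. The pulled back path must meet neither the line $\IM w=\sigma$ nor a
point where $\eta'=\im$.

\begin{teo}\label{thm:1d}
{\bf (Exact domain of analyticity)} Let $d=1$, $\sigma>0$, $s>\frac12$, and let
$\eta_0\in H^{\sigma,s}$ be real. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ extends to an analytic map from a neighborhood of $\eta_0$ in $H^{\sigma,s}$ to
$\cL(H^{\sigma,s},H^{\sigma,s-1})$;
\item[(b)] $G(\eta)\psi$ is holomorphic in $\Sigma_\sigma$ for all $\psi\in H^{\sigma,s}$ and
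all real $\eta$ near $\eta_0$ in $H^{\sigma,s}$;
\item[(c)] $\eta_0$ is $\sigma$-admissible.
\end{enumerate}
If they hold, there is $\sigma'<\sigma$ such that $\eta\mapsto G(\eta)-|D|$ is analytic near
$\eta_0$ with values in $\cL(H^{\sigma',s},H^{\sigma,s-1})$.
\end{teo}

\begin{teo}\label{thm:silver}
{\bf (Best constant for $d=1$)} Let $d=1$.
\begin{enumerate}
\item[(i)] For all $\sigma>0$ and $s>\frac12$, every real $\eta\in H^{\sigma,s}$ with
$\kappa_\sigma(\eta)<1+\sqrt2$ is $\sigma$-admissible.
\item[(ii)] For every $\kappa>1+\sqrt2$ and every sufficiently small $\sigma>0$ there is a real
trigonometric polynomial $\eta$ with $\kappa_\sigma(\eta)<\kappa$ and the following property:
for each $r\in\bR$ there is $\psi\in H^{\sigma,r}$ such that $G(\eta)\psi$ does not extend
holomorphically to $\Sigma_\sigma$.
\end{enumerate}
\end{teo}

\subsection{Taylor series}

The expansion $G(\e\eta)=\sum_n\e^nG_n(\eta)$ underlies the numerical method of
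Craig and Sulem \cite{CS}. See \cite{WV} for computations of the size of its terms.

\begin{teo}\label{thm:rad}
{\bf (Radius of convergence)} Let $d\geq1$, $s>\frac d2+1$, $r\in[1-s,s]$. Let
$\eta\in H^s$ be real and not constant, and set $L:=\|\nabla\eta\|_{L^\infty}$. Then
$\e\mapsto G(\e\eta)\in\cL(H^r,H^{r-1})$ extends holomorphically to
$\bC\setminus\{\im\tau:\tau\in\bR,\ |\tau|\geq1/L\}$, and its Taylor series at $0$ has radius of
convergence exactly $1/L$.
\end{teo}

We close the introduction with some comments.
\\[1mm]
1. {\it Regularity.} For $\sigma=0$ the threshold $s>\frac d2+1$ in Theorem \ref{thm:DN} is optimal.
If $G$ were analytic from a ball $\|\eta\|_s<\varrho$ to $\cL(H^s,H^{s-1})$,
Theorem \ref{thm:rad} would give $\|\nabla\eta\|_{L^\infty}\leq\|\eta\|_s/\varrho$ for all real
trigonometric polynomials. This is false for $s\leq\frac d2+1$.
\\[1mm]
2. {\it Complex surfaces.} Hu and Nicholls \cite{HN} studied the disc of convergence by
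making the amplitude complex and using the ellipticity of the resulting system.
Section \ref{sec:DN} starts from the same idea, and we claim no novelty for the lower bound on the
radius. The points of Theorem \ref{thm:rad} are the matching upper bound for every profile
and the slit plane. The latter rests on a coercivity argument similar to those used for composite
media \cite{GP}. We also use the regularizing change of variables of Lannes
\cite{La1}, and we pass from $\sigma=0$ to $\sigma>0$ by treating translations as analytic
parameters, as in Angenent \cite{An}.
\\[1mm]
3. {\it Plane domains.} Continuing solutions of the planar Dirichlet problem along the complex lines
$x\pm\im y=\mathrm{const}$ is a classical method, see \cite{Eb,BEKS}. It is also known that
for analytic curves the Dirichlet-Neumann operator differs from $|D|$ by an analytic
smoothing operator, see \cite{PST} and, for small graphs, \cite[Appendix A]{HC}.
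Theorem \ref{thm:1d} decides when this happens in a prescribed strip.
\\[1mm]
4. {\it What is left open.} For $d\geq2$ and $\sigma>0$ we obtain the optimal bound on
$\kappa_\sigma$, but not a necessary and sufficient condition like that of Theorem \ref{thm:1d}.
We do not decide the borderline cases $\kappa_\sigma=1$ for $d\geq2$ and $\kappa_\sigma=1+\sqrt2$ for $d=1$.

\section{Analyticity of the Dirichlet-Neumann operator}\label{sec:DN}

Theorem \ref{thm:DN} follows from a statement in Sobolev spaces about complex surfaces.
For $\mu\in\bC$ with $\RE\mu>0$, $\kappa\in(0,1)$ and $M>0$, define the convex open sets
\begin{align*}
\cU_\mu&:=\{\eta\in H^s:\|\IM(\bar\mu\nabla\eta)\|_{L^\infty}<\RE\mu\},\\
\cB(\mu,\kappa,M)&:=\{\eta\in H^s:\|\IM(\bar\mu\nabla\eta)\|_{L^\infty}<\kappa\RE\mu,\ \|\eta\|_{s_0}<M\}.
\end{align*}
Values $\mu\neq1$ are needed only for Theorem \ref{thm:rad}.

\begin{prop}\label{prop:sob}
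Let $s\geq s_0>\frac d2+1$ and $r\in[1-s,s]$. Then $G$ extends to an analytic map
$\bigcup_\mu\cU_\mu\to\cL(H^r,H^{r-1})$, and $\int\phi\,G(\eta)\psi=\int\psi\,G(\eta)\phi$
for smooth $\phi,\psi$. For $\eta\in\cB(\mu,\kappa,M)$,
\begin{equation}\label{tame0}
\|G(\eta)\psi\|_{s-1}\leq C\big(\|\psi\|_s+\|\eta\|_s\|\psi\|_{s_0}\big),\qquad
\|G(\eta)\psi\|_{r-1}\leq C(1+\|\eta\|_s)\|\psi\|_r,
\end{equation}
with $C=C(d,s,s_0,\mu,\kappa,M)$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:DN}]
Let $\sigma>0$, $\eta\in\cU^{\sigma,s}$, and let $\psi$ be a trigonometric polynomial.
Put $\tau_zu:=u(\cdot+z)$. The map $z\mapsto\tau_z\eta\in H^s$ is continuous on
$\overline{\Sigma_\sigma}$, holomorphic in $\Sigma_\sigma$, and takes values in $\cU_1$. Hence
\[
g(z):=G(\tau_z\eta)\tau_z\psi\in H^{r-1}
\]
is continuous on $\overline{\Sigma_\sigma}$ and holomorphic in $\Sigma_\sigma$.
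For real $z$ we have $g(z)=\tau_zg(0)$. Indeed \eqref{inv} holds for real $\eta$, hence on
$\cU_1$ by analytic continuation. So the Fourier coefficients satisfy
$g(z)_k=e^{\im k\cdot z}g(0)_k$ for real $z$, and therefore for all $z\in\overline{\Sigma_\sigma}$.
By \eqref{vert},
\[
\|G(\eta)\psi\|_{\sigma,r-1}^2\leq\sum_{v\in\{\pm\sigma\}^d}\|G(\tau_{\im v}\eta)\tau_{\im v}\psi\|^2_{r-1}.
\]
Now apply \eqref{tame0} with $\mu=1$ and use $\|\tau_{\im v}u\|_m\leq\|u\|_{\sigma,m}$. This gives
\eqref{tame}, and shows that $G$ is locally bounded from $\cU^{\sigma,s}$ to
$\cL(H^{\sigma,r},H^{\sigma,r-1})$. Its matrix entries in the Fourier basis are analytic
by Proposition \ref{prop:sob}, so $G$ is analytic by Lemma \ref{lem:hol}.
\end{proof}

The rest of the section proves Proposition \ref{prop:sob}. We fix $\cB:=\cB(\mu,\kappa,M)$,
set $S:=\bT^d\times(-\infty,0)$, and write $L^2H^m:=L^2((-\infty,0),H^m)$.

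\paragraph{Complex flattening.}
For $p\in\bC^d$ and $q\in\bC\setminus\{0\}$ let
\[
\mathsf A(p,q):=\begin{pmatrix}q\,\mathrm{Id}&-p\\-p^T&(1+p\cdot p)/q\end{pmatrix}.
\]
This matrix is symmetric, so its Hermitian part is $\RE\mathsf A$. If $\RE q>0$, the
Schur complement of the first block of $\RE\mathsf A$ is
\[
\RE\frac{1+p\cdot p}{q}-\frac{|\RE p|^2}{\RE q}=\frac{(\RE q)^2-|\IM(\bar qp)|^2}{|q|^2\RE q}.
\]
Thus $\RE\mathsf A$ is positive definite on the open set $O:=\{(p,q):|\IM(\bar qp)|<\RE q\}$.

For $\eta\in\cB$ and $\delta>0$ define on $S$
\[
\rho:=\mu y+e^{\delta y|D|}\eta,\qquad A:=\mathsf A(\nabla\rho,\pa_y\rho).
\]
The operator $e^{\delta y|D|}$ is the convolution with a probability measure, and
$H^{s_0-1}\subset L^\infty$. Hence
\[
|\IM(\bar\mu\nabla\rho)|\leq\kappa\RE\mu,\qquad|\nabla\rho|\leq C_0M,\qquad|\pa_y\rho-\mu|\leq\delta C_0M .
\]
We fix $\delta$ so small that these inequalities confine $(\nabla\rho,\pa_y\rho)$ to a compact
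subset of $O$. Then, uniformly in $\eta\in\cB$,
\begin{equation}\label{coer}
|A|\leq C,\qquad\RE(A\xi\cdot\bar\xi)\geq c|\xi|^2\quad\forall\xi\in\bC^{d+1}.
\end{equation}
In particular the last diagonal entry satisfies $|A_{yy}|\geq c$.
By Plancherel's identity, $(\nabla\rho,\pa_y\rho-\mu)$ has norm at most $C\|\eta\|_s$ in
$L^2H^{s-1/2}$, and at most $CM$ in $H^{s_0-1}$ for each $y$. So \eqref{moser} gives
\begin{equation}\label{coef}
\|A-\mathsf A(0,\mu)\|_{L^2H^{s-1/2}}\leq C\|\eta\|_s,\qquad
\sup_{y<0}\big(\|A\|_{s_0-1}+\|1/A_{yy}\|_{s_0-1}\big)\leq C .
\end{equation}

\paragraph{The variational extension.}
Let $\cH_0$ be the Hilbert space of functions $v$ on $S$ with $\nabla_{x,y}v\in L^2(S)$ and
$v|_{y=0}=0$. Given $\psi\in H^{1/2}$, by \eqref{coer} and the Lax-Milgram lemma there
is a unique $u\in e^{y|D|}\psi+\cH_0$ such that
\begin{equation}\label{weak}
\int_SF\cdot\nabla_{x,y}v=0\quad\forall v\in\cH_0,\qquad\text{where}\quad U:=\nabla_{x,y}u,\quad F:=AU .
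\end{equation}
It satisfies $\|U\|_{L^2(S)}\leq C\|\psi\|_{1/2}$. We define $G_{\mu,\delta}(\eta)\in\cL(H^{1/2},H^{-1/2})$ by
\begin{equation}\label{defG}
\int_{\bT^d}\phi\,G_{\mu,\delta}(\eta)\psi:=\int_SF\cdot\nabla_{x,y}e^{y|D|}\phi .
\end{equation}
In \eqref{defG} we may replace $e^{y|D|}\phi$ by the solution with datum $\phi$, so this operator is
symmetric. It is analytic in $(\eta,\mu)$, because $A\in L^\infty(S)$ is analytic in $(\eta,\mu)$ and
inversion of operators is analytic.

If $\eta$ and $\mu$ are real, $(x,y)\mapsto(x,\rho(x,y))$ is a bi-Lipschitz map from $S$ onto $\cD_\eta$.
It transforms the Dirichlet form into $\int_SA\nabla_{x,y}u\cdot\nabla_{x,y}v$. By Green's formula
$G_{\mu,\delta}(\eta)=G(\eta)$. If $\mu$ is complex and $\eta$ is real and small, then
$\nu\mapsto G_{\nu,\delta}(\eta)$ is holomorphic near the segment $[1,\mu]$ and equals $G(\eta)$
for real $\nu$. So again $G_{\mu,\delta}(\eta)=G(\eta)$.

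Any two of the sets $\cB$ intersect in a convex neighborhood of $0$, so the corresponding maps agree
on the intersection. We have thus extended $G$ to an analytic map
$\bigcup_\mu\cU_\mu\to\cL(H^{1/2},H^{-1/2})$.

\paragraph{Tame estimate.}
Suppose first that $\eta\in\cB$ and $\psi$ are trigonometric polynomials. All $x$-derivatives of $A$
are then bounded. By difference quotients in $x$, the numbers
\[
N_m:=\|U\|_{L^2H^m}+\|F\|_{L^2H^m},\qquad m\geq0,
\]
are finite. Choose $\alpha\in(0,1]$ with $t:=s_0-1-\alpha>\frac d2$, and set $m:=s-\frac12$,
$m_0:=s_0-\frac12$, $\Lambda:=\langle D\rangle$.

We test \eqref{weak} with the complex conjugate of $\Lambda^{2m}(u-e^{y|D|}\psi)$ and get
\[
\int_S\Lambda^mF\cdot\overline{\Lambda^mU}=\int_S\Lambda^mF\cdot\overline{\Lambda^m\nabla_{x,y}e^{y|D|}\psi} .
\]
Since $\Lambda^mF=A\Lambda^mU+[\Lambda^m,A]U$, \eqref{coer} gives
$N_m\leq C(\|\psi\|_s+\|[\Lambda^m,A]U\|_{L^2(S)})$. By Lemma \ref{lem:comm}, applied to
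$A-\mathsf A(0,\mu)$, and by \eqref{coef},
\begin{equation}\label{en}
N_m\leq C\Big(\|\psi\|_s+N_{m-\alpha}+\|\eta\|_s\sup_{y<0}\|U\|_t\Big).
\end{equation}
To bound the last factor, write $F=(F_x,F_y)$ and note that
$\pa_y\nabla u=\nabla\pa_yu$ and $\pa_yF_y=-\nabla\cdot F_x$. By \eqref{trace}, both $\nabla u$ and
$F_y$ are bounded in $H^t$ by $CN_{t+1/2}$, uniformly in $y$. The same is true of
$\pa_yu=(F_y+\nabla\rho\cdot\nabla u)/A_{yy}$, by \eqref{coef} and because $H^t$ is an algebra.
As $t+\frac12=m_0-\alpha$, \eqref{en} becomes
\begin{equation}\label{en2}
N_m\leq C\big(\|\psi\|_s+N_{m-\alpha}+\|\eta\|_sN_{m_0-\alpha}\big).
\end{equation}
For every $\e>0$ we have $N_{m-\alpha}\leq\e N_m+C_\e N_0$, and $N_0\leq C\|\psi\|_{1/2}$.
We use \eqref{en2} first with $s=s_0$, where $\|\eta\|_s<M$, and obtain $N_{m_0}\leq C\|\psi\|_{s_0}$.
We then use it for general $s$, and obtain
\[
N_m\leq C\big(\|\psi\|_s+\|\eta\|_s\|\psi\|_{s_0}\big).
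\]
The right-hand side of \eqref{defG} is at most $CN_m\|\phi\|_{1-s}$. This proves the first
inequality in \eqref{tame0} for trigonometric polynomials.

The Fej\'er means of a general $\eta\in\cB$ belong to $\cB$ and converge to $\eta$ in $H^s$.
So the corresponding operators converge in $\cL(H^{1/2},H^{-1/2})$, and the inequality passes to the limit by
Fatou's lemma. It extends to all $\psi\in H^s$ by density.

We now have the second inequality in \eqref{tame0} for $r=s$. It follows for $r=1-s$ by symmetry
and duality, and for intermediate $r$ by interpolation. Lemma \ref{lem:hol} gives analyticity with
values in $\cL(H^r,H^{r-1})$. Proposition \ref{prop:sob} is proved. \qed

\section{Optimality and radius of convergence}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Suppose that $G(\eta)$ maps $H^{\sigma,r}$ into $H^{\sigma,r'}$. It is then bounded, by the closed graph
theorem. By \eqref{inv}, the functions
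\[
g_n:=n^{-1}e^{-\im nx_2}G(\eta)e^{\im nx_2},\qquad n\geq1,
\]
depend only on $x_1$. The weight $e^{\sigma n}$ appears in the norms of both $e^{\im nx_2}$ and
its image. Hence, for each $\sigma'<\sigma$,
\[
\|g_n\|_{\sigma',0}\leq Cn^m,\qquad m:=|r|+|r'| .
\]
By \eqref{symb}, for every $N$ we have, uniformly on $\bT$,
\[
g_n=\lambda+\sum_{i=1}^{N-1}n^{-i}a_i+O(n^{-N}),\qquad\lambda(x_1):=\sqrt{1+a^2\sin^2x_1},
\]
with functions $a_i$ independent of $n$. Solving a Vandermonde system, choose $c_1,\dots,c_N$ with
$\sum_lc_l=1$ and $\sum_lc_ll^{-i}=0$ for $1\leq i<N$. Then $h_n:=\sum_lc_lg_{ln}$ satisfies
$\|h_n-\lambda\|_0=O(n^{-N})$ and $\|h_n\|_{\sigma',0}=O(n^m)$. By H\"older's inequality, for $\alpha\in(0,1)$,
\[
\|h_{2n}-h_n\|_{\alpha\sigma',0}\leq Cn^{\alpha m-(1-\alpha)N}.
\]
For large $N$ this is summable over $n=2^i$, so $\lambda\in H^{\alpha\sigma',0}$. Since $\alpha<1$ and $\sigma'<\sigma$ are
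arbitrary, $\lambda$ is holomorphic in $|\IM z|<\sigma$. But $\lambda^2=1+a^2\sin^2z$ has a simple zero
at $z=\im t$, where $|a|\sinh t=1$, and $t<\sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
If $|\IM\e|<1/L$, then $\e\eta\in\cU_1$. If $\pm\RE\e>0$, then $\e\eta\in\cU_{\pm\e}$, because
$\bar\e\e\nabla\eta$ is real. Proposition \ref{prop:sob} gives the holomorphic extension, so the radius
of convergence $\varrho$ is at least $1/L$.

Suppose that $\varrho>1/L$. The coefficients $G_n(\eta)$ are symmetric. By duality and interpolation
the series then converges in $\cL(H^{1/2},H^{-1/2})$ for $|\e|<\varrho$. Call its sum $G_\e$.
We shall use that $G$ is continuous from the real functions of $H^s$ to $\cL(H^{1/2},H^{-1/2})$.
\\[1mm]
\underline{Case $d\geq2$.} Let $k\in\bZ^d\setminus\{0\}$, and let $p_k(x)$ be the component of
$\nabla\eta(x)$ orthogonal to $k$. The holomorphic functions
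\[
q_n(\e):=\frac1{n|k|}\int_{\bT^d}e^{-\im nk\cdot x}\,G_\e e^{\im nk\cdot x}\,\de x
\]
are locally bounded in $|\e|<\varrho$, uniformly in $n$. For real $\e$ they converge to
$q(\e):=\int\sqrt{1+\e^2|p_k|^2}\,\de x$. This follows from \eqref{symb} for smooth $\eta$, and from the
continuity just recalled for general $\eta$. By Vitali's theorem $q$ extends holomorphically to
$|\e|<\varrho$. The coefficient of $\e^{2i}$ in its Taylor series is $\binom{1/2}{i}\int|p_k|^{2i}\de x$, so
$\varrho\|p_k\|_{L^\infty}\leq1$. Choose $k$ almost orthogonal to $\nabla\eta$ at a point where $|\nabla\eta|=L$.
We get $\varrho L\leq1$, a contradiction.
\\[1mm]
\underline{Case $d=1$.} For real $\e$ the operator $G_\e-|D|:H^{1/2}\to H^{-1/2}$ is compact, by
\eqref{symb} and approximation. Also
\[
G_\e u=Du\qquad\text{for }u=e^{\im nx+n\e\eta},\ n\geq1,
\]
since $u$ is the trace of the harmonic function $e^{\im nx+ny}$. Both facts persist for all
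$|\e|<\varrho$ by analytic continuation.

Take $\e=\im\tau$, with $\tau$ real and $|\tau|<\varrho$, such that $1+\tau\eta'<0$ on some interval.
Let $\chi\not\equiv0$ be smooth, real and supported in that interval, and put $u_n:=e^{\im n(x+\tau\eta)}$.
The sequence $n^{-1/2}u_n$ is bounded in $H^{1/2}$ and tends to $0$ in $L^2$. So it tends weakly to $0$ in $H^{1/2}$,
and $((G_{\im\tau}-|D|)u_n,\chi^2u_n)_{L^2}=o(n)$ by compactness. As $[|D|,\chi]$ is bounded on $L^2$,
\[
n\int_\bT(1+\tau\eta')\chi^2\,\de x=(G_{\im\tau}u_n,\chi^2u_n)_{L^2}=(|D|(\chi u_n),\chi u_n)_{L^2}+o(n).
\]
The left-hand side is a negative multiple of $n$, while the first term on the right is
nonnegative. This is a contradiction.
\end{proof}

\section{The exact domain in dimension one}\label{sec:1d}

In this section $d=1$, $\sigma>0$, $s>\frac12$, and we use the notation of Section \ref{sec:intro1d}.
Let $\Pi_\pm$ be the projections on the frequencies $\pm k>0$, and let $R(\eta):=G(\eta)-|D|$.

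For real $\eta$ and smooth $\psi$ we can write $\Phi=f(x+\im y)+g(x-\im y)$, with $f,g$ holomorphic,
periodic and bounded. Let $\psi_+$ and $\psi_-$ be the traces of the two terms on the free
surface, so that $\psi_+=f\circ\zeta$ on $\bT$. The chain rule gives
$G(\eta)\psi=\im\pa_x(\psi_+-\psi_-)$. We fix the additive constants so that
$\psi_\pm=\frac12(\psi\mp\im\pa_x^{-1}G(\eta)\psi)$, where $\pa_x^{-1}$ is the primitive with zero mean.
Then
\begin{equation}\label{Rform}
\Pi_+R(\eta)\psi=-2|D|\Pi_+\psi_+,\qquad\Pi_-R(\eta)\psi=\overline{\Pi_+R(\eta)\bar\psi}.
\end{equation}
We shall use the height function
\[
b:\cR_\eta\to[0,\sigma),\qquad b(w):=\IM w\ \text{ on }\Sigma_\sigma^+,\qquad b:=0\ \text{ elsewhere}.
\]
It is continuous and subharmonic.

\begin{lem}\label{lem:stab}
{\bf (Regular lifts)} (i) If $K$ is connected and meets $\bT$, a regular lift over $K$ is the only lift over $K$.

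(ii) Let $K$ be compact and let $\eta_0$ have a regular lift $j_0$ over $K$. Then every real $\eta$ near
$\eta_0$ has a regular lift $j_\eta$ over $K$. Read in the charts $\cD_\eta$ and $W$, $j_\eta$ converges
uniformly to $j_0$ as $\eta\to\eta_0$.
\end{lem}

\begin{proof}
(i) The set where a lift agrees with the regular one is closed and not empty. It is open because
$\pr$ is injective near each point that is not critical.

(ii) We have $\zeta_\eta\to\zeta_{\eta_0}$ uniformly on $\overline{\Sigma_\sigma}$, and $\delta$ can be
kept fixed. Cover $K$ by finitely many compact pieces, each mapped by $j_0$ either into $\cD_{\eta_0}$ or into
a small disc of $W$ where $\zeta_{\eta_0}$ is injective. In the first case put
$j_\eta(z):=\zeta_\eta(z)\in\cD_\eta$. In the second let $j_\eta(z)$ be the unique solution $w$ near $j_0(z)$ of
$\zeta_\eta(w)=\zeta_\eta(z)$, given by Rouch\'e's theorem. On overlaps these rules give the same
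point of $\cR_\eta$.
\end{proof}

\subsection{Admissibility is sufficient}

\begin{prop}\label{prop:suff}
If $\eta_0$ is $\sigma$-admissible, there is $\vartheta\in(0,1)$ such that $R$ extends to an analytic map
from a neighborhood of $\eta_0$ in $H^{\sigma,s}$ to $\cL(H^{\vartheta\sigma,s},H^{\sigma,s-1})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stab} and compactness, there is $\vartheta\in(0,1)$ such that all real $\eta$ near $\eta_0$
have a regular lift $j_\eta$ over $\overline{\Sigma_\sigma^-}$ with $\max b\circ j_\eta<\vartheta\sigma$.
A regular lift is holomorphic in $\Sigma_\sigma^-$, so $b\circ j_\eta$ is subharmonic there. It vanishes on $\bT$.
The maximum principle gives
\begin{equation}\label{contr}
b(j_\eta(x-\im t))<\vartheta t,\qquad0<t\leq\sigma .
\end{equation}
Consider the statement
\begin{center}
$(\mathrm P_t)$\quad $G$ extends analytically near $\eta_0\in H^{\sigma,s}$, with values in $\cL(H^{t,s},H^{t,s-1})$.
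\end{center}
It holds for small $t>0$ by Theorem \ref{thm:DN}, because $H^{\sigma,s}\subset H^{t,s+1}$ and
$\kappa_t(\eta_0)\to0$ as $t\to0$. We claim that, for $t\leq\sigma$, $(\mathrm P_{\vartheta t})$ implies that $R$ extends
analytically near $\eta_0$ with values in $\cL(H^{\vartheta t,s},H^{t,s-1})$. This in turn implies $(\mathrm P_t)$.
Applying the claim to $t=\vartheta^n\sigma,\dots,\vartheta\sigma,\sigma$, with $n$ large, proves the proposition.

Assume $(\mathrm P_{\vartheta t})$. Then $\psi\mapsto\psi_+$ belongs to $\cL(H^{\vartheta t,s})$ and depends analytically on
$\eta$. Let $\eta$ be real and $\psi\in H^{\vartheta t,s}$. The function $f$ on $\cD_\eta$ and the
function $\psi_+$ on $\bT\cup\Sigma^+_{\vartheta t}$ form one holomorphic function on
$\{b<\vartheta t\}\subset\cR_\eta$, which we still call $f$. By \eqref{contr}, $f\circ j_\eta$ is defined and
continuous on $\overline{\Sigma_t^-}$. It is the holomorphic extension of $\psi_+$ to this strip.

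Cover the circle $\IM z=-t$ by the interiors of finitely many closed arcs $I$, each of one of the following
two types, and attach to each a curve $\Gamma\subset\Sigma_{\vartheta t}$.
\begin{itemize}
\item $j_{\eta_0}(I)\subset\cD_{\eta_0}$. We take $\Gamma:=\bT$.
\item $j_{\eta_0}(I)$ lies in an open disc $B$, with $\overline B\subset W\cap\Sigma_{\vartheta t}$ and
$\zeta_{\eta_0}$ injective near $\overline B$. We take $\Gamma:=\pa B$, oriented clockwise.
\end{itemize}
For real $\eta$ near $\eta_0$ and $z\in I$ we have
\begin{equation}\label{cauchy}
\psi_+(z)=f(j_\eta(z))=\frac1{2\pi}\int_\Gamma\frac{\psi_+(w)\,\zeta_\eta'(w)}{1-e^{\im(\zeta_\eta(w)-\zeta_\eta(z))}}\,\de w .
\end{equation}
For the first type this is Cauchy's formula in the variable $e^{-\im(x+\im y)}$. For the second it is the
residue theorem, the only pole in $B$ being $w=j_\eta(z)$.

For $\eta=\eta_0$ the denominator does not vanish on $\Gamma\times I$. The space $H^s(I)$ is a Banach
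algebra in which functions without zeros are invertible, and $\eta\mapsto\eta|_I$ is bounded from $H^{\sigma,s}$
to $H^s(I)$. So the right-hand side of \eqref{cauchy} defines an element of
$\cL(H^{\vartheta t,s},H^s(I))$ which is analytic in $\eta$ in a complex neighborhood of $\eta_0$.
With a partition of unity we obtain an analytic extension of $\psi\mapsto\psi_+(\cdot-\im t)$ with values
in $\cL(H^{\vartheta t,s},H^s)$.

Since $\|\Pi_+\psi_+\|_{t,s}=\|\Pi_+\psi_+(\cdot-\im t)\|_s$, \eqref{Rform} shows that $\Pi_+R$ has an
analytic extension $T(\eta)\in\cL(H^{\vartheta t,s},H^{t,s-1})$. Then $\psi\mapsto\overline{T(\bar\eta)\bar\psi}$ is an
analytic extension of $\Pi_-R$, where the bar is conjugation on $\bT$. Finally $R(\eta)\psi$ has zero mean.
The claim follows.
\end{proof}

\subsection{Admissibility is necessary}

We first consider a single surface.

\begin{prop}\label{prop:nec}
Let $\eta\in H^{\sigma,s}$ be real and $r\in\bR$. Suppose that $G(\eta)\psi$ is holomorphic in $\Sigma_\sigma$ for every
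$\psi\in H^{\sigma,r}$. Then $\eta$ has a lift over $\bT\cup\Sigma_\sigma^-$ which is holomorphic in $\Sigma_\sigma^-$.
\end{prop}

\begin{proof}
Add to $\cR_\eta$ the point $y=-\infty$, with local coordinate $e^{-\im(x+\im y)}$. The resulting
surface $\widehat\cR$ is simply connected and carries the bounded nonconstant subharmonic function $b$.
By the uniformization theorem there is a biholomorphic map $\varphi$ from $\widehat\cR$ onto the unit disc.

We claim that, if $f$ is holomorphic on $\widehat\cR$, then $u:=f|_\bT$ extends holomorphically to $\Sigma_\sigma$.
Let $\sigma_*\in[\delta,\sigma]$ be the largest number not exceeding $\sigma$ such that $u$ extends to $\Sigma_{\sigma_*}$,
and suppose that $\sigma_*<\sigma$.

Fix $\sigma_2\in(0,\delta)$. The profile $\eta$ is $\sigma_2$-admissible, since $\zeta$ maps
$\Sigma^-_\delta$ into $\cD_\eta$. By Proposition \ref{prop:suff}, $R(\eta)\in\cL(H^{\sigma_1,s},H^{\sigma_2,s-1})$ for some
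$\sigma_1<\sigma_2$. By hypothesis and the closed graph theorem, $R(\eta)\in\cL(H^{\sigma,r},H^{\sigma_3,0})$ for every
$\sigma_3<\sigma$. Choose $\alpha\in(0,1)$, and then $\sigma_3$, so that
\[
\sigma':=(1-\alpha)\sigma_1+\alpha\sigma<\sigma_*<\sigma'':=(1-\alpha)\sigma_2+\alpha\sigma_3 .
\]
By interpolation of weighted $\ell^2$ spaces, $R(\eta)$ maps $H^{\sigma',r'}$ to $H^{\sigma'',r''}$ for some $r',r''$.
Hence $R(\eta)u$ is holomorphic in $\Sigma_{\sigma''}$.

Now $f|_{\cD_\eta}$ is the harmonic extension of $u$, so $G(\eta)u=\im\pa_xu$ and
$R(\eta)u=-2|D|\Pi_+u$. Thus $\Pi_+u$ is holomorphic in $\Sigma_{\sigma''}$. On the other hand
$\Pi_-u$ is holomorphic in $\Sigma_\sigma$, because $u$ is holomorphic in $W$. This contradicts the definition of
$\sigma_*$ and proves the claim.

Apply the claim to $\varphi$ and to $1/(\varphi-c)$, for all $|c|\geq1$. It follows that $\varphi|_\bT$ extends to a
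holomorphic function $u$ on $\Sigma_\sigma$ with $|u|<1$. Put $j:=\varphi^{-1}\circ u$. The function
$e^{-\im\pr}$ is holomorphic on $\widehat\cR$ and vanishes at the added point. The identity
$e^{-\im\pr\circ j}=e^{-\im\zeta}$ holds on $\bT$, hence in $\Sigma_\sigma$. So $j$ takes values in $\cR_\eta$ and is the
required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Proposition \ref{prop:suff} shows that (c) implies (a) and the last assertion. Clearly (a) implies (b).
Assume (b), and let $\cN$ be an open ball of real functions, centered at $\eta_0$, on which it holds.
By Proposition \ref{prop:nec}, each $\eta\in\cN$ has a holomorphic lift $j_\eta$ over $\bT\cup\Sigma_\sigma^-$.
\\[1mm]
{\bf Step 1: $j_\eta$ is regular for every $\eta\in\cN$.}
Write $j:=j_\eta$, and suppose that $w_0=j(z_0)\in\Sigma_\sigma^+$ is a critical point. Since $\pr\circ j=\zeta$,
the map $j$ can take critical values only at zeros of $\zeta'$, which are isolated. Choose a disc
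$B\Subset\Sigma_\sigma^+$ around $w_0$, and a closed disc $\Delta\subset\Sigma_\sigma^-$ around $z_0$ with $j(\Delta)\subset B$ and
$\zeta'\neq0$ on $\pa\Delta$. Let $K$ be the union of $\pa\Delta$ and of a path joining it to $\bT$ on which $\zeta'\ne0$.

Let $h$ be a real trigonometric polynomial and $j_\e:=j_{\eta+\e h}$. By Lemma \ref{lem:stab},
$j_\e\to j$ uniformly on $\pa\Delta$, so $j_\e(\pa\Delta)\subset B$ for small real $\e$. Then
$j_\e(\Delta)\subset B$. To see this, uniformize the surface of $\eta+\e h$ as in Proposition \ref{prop:nec}, and apply the argument principle,
using that $B$ is simply connected. Therefore $(j_\e-j)/\e$ is a holomorphic function on $\Delta$.
Differentiating $\zeta_{\eta+\e h}\circ j_\e=\zeta_{\eta+\e h}$, we see that on $\pa\Delta$ it converges uniformly to
\[
\im\,\frac{h(z)-h(j(z))}{\zeta'(j(z))} .
\]
This quotient is thus holomorphic inside $\Delta$, which forces $h(z_0)=h(w_0)$. Taking $h=\cos x$ and
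$h=\sin x$ gives $z_0=w_0$, a contradiction.
\\[1mm]
{\bf Step 2: the image of $j:=j_{\eta_0}$ lies in a compact subset of $\cR_{\eta_0}$ without critical points.}
Write $\zeta:=\zeta_{\eta_0}$. The function $\pr\circ j=\zeta$ has bounded imaginary part. So, if the statement fails, there are
$z_n\to z_*$ with $w_n:=j(z_n)\in\Sigma_\sigma^+$ and $w_n\to w_*$, where
\begin{equation}\label{bad}
\IM w_*=\sigma\qquad\text{or}\qquad w_*\in\Sigma_\sigma^+,\ \ \zeta'(w_*)=0 .
\end{equation}
By Step 1, $\IM z_*=-\sigma$. By continuity $\zeta(w_*)=\zeta(z_*)$. Since $\eta_0$ is real,
$\IM(\zeta(\bar z_*)-\zeta(z_*))=2\sigma$, so $w_*\neq\bar z_*$. Thus $z_*,\bar z_*,w_*,\bar w_*$ are four distinct
points. By Hermite interpolation there is a four-dimensional real space $V$ of real trigonometric
polynomials such that
\[
V\to\bC^2,\qquad h\mapsto(h(w)-h(z),\,h'(w)),
\]
is a real isomorphism for $(z,w)=(z_*,w_*)$. It remains one, with uniformly bounded inverse, for nearby $(z,w)$.

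Fix a large $n$. For $\lambda\in[0,1]$ let $w(\lambda):=(1-\lambda)w_n+\lambda w_*$, and define $h_\lambda\in V$ by
\[
\im\big(h_\lambda(w(\lambda))-h_\lambda(z_n)\big)=\zeta(z_n)-\zeta(w(\lambda)),\qquad h_\lambda'(w(\lambda))=0 .
\]
Then $h_\lambda$ is continuous in $\lambda$, $h_0=0$, and $\max_\lambda\|h_\lambda\|_{\sigma,s}\to0$ as $n\to\infty$.
So $\eta^\lambda:=\eta_0+h_\lambda\in\cN$, and by construction
\begin{equation}\label{same}
\zeta_{\eta^\lambda}(w(\lambda))=\zeta_{\eta^\lambda}(z_n).
\end{equation}
Apply Step 1 and Lemma \ref{lem:stab} on the vertical segment from $\bT$ to $z_n$. They show that
$j_{\eta^\lambda}(z_n)$ is never critical and, read in the charts, depends continuously on $\lambda$.
The set of $\lambda$ with $j_{\eta^\lambda}(z_n)=w(\lambda)\in\Sigma_\sigma^+$ contains $0$. It is closed by
continuity, as $\IM w(\lambda)$ is bounded away from $0$. It is open by \eqref{same}, because $\zeta_{\eta^\lambda}$ is injective near a point that is not critical.
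Hence $j_{\eta^1}(z_n)=w_*$. But by \eqref{bad} and $h_1'(w_*)=0$, the point $w_*$ either does not belong to
$\cR_{\eta^1}$ or is critical. This contradiction proves Step 2.
\\[1mm]
{\bf Conclusion.} Let $\IM z_*=-\sigma$. By Step 2 the cluster set of $j$ at $z_*$ is nonempty,
compact and connected. It lies in the discrete set $\pr^{-1}(\zeta(z_*))$, so it is a single point.
Thus $j$ extends continuously to $\overline{\Sigma_\sigma^-}$, and the extension is a regular lift. This is (c).
\end{proof}

\subsection{The constant $1+\sqrt2$}

\begin{proof}[Proof of Theorem \ref{thm:silver}(i)]
Let $\theta:=\sqrt2-1$ and $\kappa:=\kappa_\sigma(\eta)$, so that $\kappa\theta<1$. The harmonic function $\IM\eta'$
vanishes on $\bT$ and is bounded by $\kappa$ in $\Sigma_\sigma$. By the maximum principle
$|\IM\eta'(x+\im\sigma t)|\leq\kappa|t|$, that is,
\begin{equation}\label{schwarz}
\RE\zeta'(x+\im\sigma t)\geq1-\kappa|t|,\qquad|t|<1 .
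\end{equation}
In particular $\RE\zeta'>0$ for $|t|\leq\theta$. So $\zeta$ is injective on $\overline{\Sigma_{\theta\sigma}}$, the curve
$\Gamma:=\zeta(\bT+\im\theta\sigma)$ is a graph above the free surface, and $\pr$ maps $\{b<\theta\sigma\}$
biholomorphically onto the region below $\Gamma$.

Let $z=x-\im\sigma t$ and $w=x'+\im\sigma\theta$, with $x,x'\in\bR$ and $0\leq t\leq1$. Averaging \eqref{schwarz} over the
segment from $z$ to $w$ gives
\[
\RE\frac{\zeta(w)-\zeta(z)}{w-z}\geq1-\kappa\,\frac{t^2+\theta^2}{2(t+\theta)}\geq1-\kappa\theta>0 .
\]
The second inequality holds because $t^2-2\theta t-\theta^2\leq0$ for $0\leq t\leq(1+\sqrt2)\theta=1$.
So the connected set $\zeta(\overline{\Sigma_\sigma^-})$ does not meet $\Gamma$. It contains the free surface, hence it lies
below $\Gamma$. Then $(\pr|_{\{b<\theta\sigma\}})^{-1}\circ\zeta$ is a regular lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:silver}(ii)]
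We first construct a real trigonometric polynomial $E$ with $\|E''\|_{L^\infty}<\kappa$, and points $x_0<x_1$, such that
\begin{equation}\label{Econd}
E(x_0)=E(x_1)<E(x)\ \ \text{for }x_0<x<x_1,\qquad E'(x_1)<0,\qquad E'(x_0)>x_1-x_0+|E'(x_1)| .
\end{equation}
Take $\kappa'\in(1+\sqrt2,\kappa)$ and $\ell:=2+\sqrt2$. Define
\[
E(x):=\kappa'\big(\sqrt2\,x-\tfrac12x^2\big)\ \text{ on }[0,\ell-1],\qquad
E(x):=\tfrac12\kappa'(x-\ell)^2\ \text{ on }[\ell-1,\ell],
\]
and extend $E$ as a function which is odd about $0$ and even about $\ell$. It is $C^1$ and $4\ell$-periodic, and
$|E''|=\kappa'$ almost everywhere. Moreover $E(0)=E(\ell)=E'(\ell)=0$ and $E'(0)=\sqrt2\kappa'>\ell$. So
\eqref{Econd} holds for some $x_0>0$ near $0$ and $x_1<\ell$ near $\ell$.

The rescaling $E\mapsto\lambda^2E(\cdot/\lambda)$ preserves \eqref{Econd} and the bound on $E''$, and lets us make the
period $2\pi$. Condition \eqref{Econd} also survives small $C^1$ perturbations, if we move $x_1$ slightly.
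So we may replace $E$ by a Fej\'er mean of high order, which does not increase $\|E''\|_{L^\infty}$.

Set $\eta:=E/\sigma$. As $\sigma\to0$ we have $\kappa_\sigma(\eta)\to\|E''\|_{L^\infty}<\kappa$, and
\[
Z_\sigma(x,t):=(\RE\zeta,\ \sigma\IM\zeta)(x+\im\sigma t)\ \longrightarrow\ Z_0(x,t):=(x-tE'(x),\,E(x))
\]
in $C^1$ on compact subsets of $\bR^2$. In these rescaled coordinates the fluid is the region below the graph of
$E$, and $Z_\sigma(x,0)=(x,E(x))$. Consider the paths $c_\sigma(t):=Z_\sigma(x_0,-t)$, and put
\[
t_1:=\frac{x_1-x_0}{E'(x_0)},\qquad t_2:=t_1+\frac{|E'(x_1)|}{E'(x_0)} .
\]
By \eqref{Econd}, $t_2<1$. The path $c_0$ is horizontal. It enters the fluid transversally at $t=0$, stays there for
$0<t<t_1$, and leaves it transversally at $t=t_1$. Afterwards,
\[
c_0(t)=Z_0\Big(x_1,\frac{t-t_1}{t_2-t_1}\Big).
\]
The Jacobian of $Z_0$ is $E'(x)^2$, and $Z_0$ is a diffeomorphism near the segment $\{x_1\}\times[0,1]$.

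All of this is stable under $C^1$ perturbations. For small $\sigma$ there are thus times
$t_1^\sigma<t_2^\sigma<1$ with the following properties. The path $c_\sigma$ lies in the fluid for $0<t<t_1^\sigma$.
For $t_1^\sigma\leq t\leq t_2^\sigma$ it equals $Z_\sigma(X(t),T(t))$, where $(X,T)$ is continuous, $T$ increases from $0$ to $1$,
and the Jacobian of $Z_\sigma$ does not vanish along $(X,T)$.

This defines a regular lift over $\{x_0-\im\sigma t:0\leq t<t_2^\sigma\}$, along which $b\to\sigma$ as $t\to t_2^\sigma$.
By Lemma \ref{lem:stab}(i), any lift $j$ over $\bT\cup\Sigma_\sigma^-$ would extend it. Then
$b(j(x_0-\im\sigma t_2^\sigma))=\sigma$, which is impossible. So there is no such lift, and Proposition \ref{prop:nec}
gives the conclusion.
\end{proof}

\appendix

\section{Classical properties of the Dirichlet-Neumann operator}

For real $\eta$ and $z\in\bR^d$, uniqueness for the Dirichlet problem gives
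\begin{equation}\label{inv}
G(\tau_z\eta)\tau_z\psi=\tau_zG(\eta)\psi .
\end{equation}
For real $\eta\in C^\infty(\bT^d)$, $G(\eta)$ is a classical pseudo-differential operator of order one, with
principal symbol $\lambda_1(x,\xi)=((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2)^{1/2}$, see \cite{AM} and
\cite[Chapter 7]{Ta}. In particular, for every $N$ and uniformly in $x$,
\begin{equation}\label{symb}
e^{-\im k\cdot x}G(\eta)e^{\im k\cdot x}=\sum_{i=0}^{N-1}\lambda_{1-i}(x,k)+O(|k|^{1-N}),\qquad k\in\bZ^d\setminus\{0\},
\end{equation}
with $\lambda_{1-i}$ homogeneous of degree $1-i$ in $k$. If $d=1$ then $\lambda_1=|\xi|$, so $G(\eta)-|D|$ has order at most zero.

\section{Function spaces}

Let $m\in\bR$. We have $(\tau_{\im v}u)_k=e^{-k\cdot v}u_k$, and for each $k$ the maximum of $-k\cdot v$ over
$[-\sigma,\sigma]^d$ is $\sigma(|k_1|+\dots+|k_d|)$, attained at a vertex. Hence
\begin{equation}\label{vert}
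\max_{v\in[-\sigma,\sigma]^d}\|\tau_{\im v}u\|_m^2\leq\|u\|_{\sigma,m}^2\leq\sum_{v\in\{\pm\sigma\}^d}\|\tau_{\im v}u\|_m^2 .
\end{equation}
Integrating $\pa_y\|u(\cdot,y)\|_t^2$ and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{trace}
\sup_{y<0}\|u(\cdot,y)\|_t^2\leq2\|u\|_{L^2H^{t+1/2}}\|\pa_yu\|_{L^2H^{t-1/2}} .
\end{equation}
We also use Moser's inequality \cite[Section 2.8]{BCD}. If $m>0$, $\mathsf F\in C^\infty(\bR^N)$ and $\mathsf F(0)=0$, then
\begin{equation}\label{moser}
\|\mathsf F(u)\|_m\leq C(\mathsf F,m,\|u\|_{L^\infty})\|u\|_m .
\end{equation}
By a cut-off, $\mathsf F$ need only be smooth near a fixed compact set containing $0$ and the range of $u$.

\begin{lem}\label{lem:comm}
{\bf (Commutator)} Let $t>\frac d2$, $0<\alpha\leq1$, $m\geq\alpha$ and $\Lambda=\langle D\rangle$. Then
\[
\|[\Lambda^m,a]u\|_0\leq C\big(\|a\|_{t+\alpha}\|u\|_{m-\alpha}+\|a\|_m\|u\|_t\big).
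\]
\end{lem}

\begin{proof}
Treating separately the cases $|k-l|\leq|l|/2$ and $|k-l|>|l|/2$, we find
\[
|\langle k\rangle^m-\langle l\rangle^m|\leq C\big(\langle k-l\rangle^\alpha\langle l\rangle^{m-\alpha}+\langle k-l\rangle^m\big).
\]
The $k$-th Fourier coefficient of the commutator is $\sum_l(\langle k\rangle^m-\langle l\rangle^m)a_{k-l}u_l$.
The claim follows from Young's convolution inequality and $\sum_k|v_k|\leq C\|v\|_t$.
\end{proof}

\begin{lem}\label{lem:hol}
{\bf (Criterion for analyticity)} Let $T$ be a locally bounded map from an open subset of a complex Banach space to
$\cL(H^{\sigma,r},H^{\sigma,r-1})$. If its matrix entries in the Fourier basis are analytic, then $T$ is analytic.
\end{lem}

\begin{proof}
Restrict $T$ to a disc in a complex line on which it is bounded. Apply Cauchy's inequalities to
$\int\phi\,T\psi$, for trigonometric polynomials $\phi,\psi$. They show that the Taylor coefficients are bounded operators and
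that the Taylor series converges in norm. A locally bounded map which is holomorphic on complex lines is analytic.
\end{proof}

\end{document}
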